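\documentclass[prd, onecolumn, notitlepage, nofootinbib, floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\gm}{G_{\rm matter}}
\newcommand{\gl}{G_{\rm light}}
\newcommand{\alm}{\alpha_M}
\newcommand{\alb}{\alpha_B}
\newcommand{\alk}{\alpha_K}
\newcommand{\rhol}{\rho_\Lambda}
\newcommand{\hl}{H_\Lambda}
\newcommand{\olm}{\Omega_\Lambda}
\newcommand{\dph}{\dot\phi}
\newcommand{\nn}{{\cal N}}
\newcommand{\sss}{{\cal S}}

\begin{document}

\title{Sound Horndessence: The $\Lambda$CDM Friedmann Equation from Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horndessence reproduces one $\Lambda$CDM expansion history without a cosmological constant, but its action is tailored to the matter density and initial conditions, and it is unsound. We show that a single sound action can give the $\Lambda$CDM Friedmann equation itself, exactly, for any matter content. We find all Horndeski theories with luminal gravitational waves that have such a branch of solutions: apart from those with zero sound speed, their background Lagrangian is that of $\Lambda$CDM plus a perfect square. Two explicit models, with neither potential nor constant term, are proved free of ghosts and gradient instabilities from the big bang onward, for any matter with $0\le w\le1$. One is shift symmetric, with $K(X)$ and $G_3(X)/\sqrt X$ both polynomials. The other has a running Planck mass; its sound speed is bounded away from zero and below unity, and the $\Lambda$CDM equation is an attractor. Every sound theory of this kind enhances small scale growth. Demanding $\Lambda$CDM for all solutions singles out one theory, which is unstable in the early universe.
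\end{abstract}


\maketitle

\section{Introduction}

Modified gravity can accelerate the universe with no vacuum energy in the action, and can even match the $\Lambda$CDM expansion exactly. Linder \cite{linder} showed that the braiding function $G_3(X)$ of Horndeski gravity \cite{horndeski,kgb} suffices, and named the result Horndessence. However, both the zero potential and linear potential models have a ghost or a gradient instability. Moreover, the derived $G_3$ contains the present matter density and the initial field velocity, so generically changing either, or adding radiation, spoils the match. Sound extensions were left open in \cite{linder}, with the expectation that they would be no simpler.

Other reconstructions of an action from a given history include the designer models of \cite{hdes}, which can be stable but contain an explicit cosmological constant and depend on the matter density and scalar charge, and those of \cite{tailor,klt}. For shift symmetric dynamics more generally see \cite{germani,calderon}. Theories that follow $\Lambda$CDM for arbitrary matter are also known, but each gives something up. The ghost condensate \cite{ghost} has zero sound speed, a problem shared by related stealth solutions and addressed there by leaving Horndeski gravity \cite{scord1,scord2}. The quadratic cuscuton \cite{cuscuton} has no propagating scalar. Conformal stealth fields \cite{stealth,blanco} do not supply the acceleration.

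Here we ask for the flat $\Lambda$CDM Friedmann equation,
\be
3M^2H^2=\rho+\rhol\,,\qquad \rhol\equiv3M^2\hl^2>0\,, \label{eq:lcdm}
\ee
with $M$ and $\rhol$ fixed by the action and the matter density $\rho(a)$ arbitrary. We also want a propagating scalar with positive sound speed, and no cosmological constant or potential. All of this turns out to be possible with closed form actions.

In Section~\ref{sec:eqs} we classify the theories that give Eq.~\eqref{eq:lcdm}. Section~\ref{sec:sols} constructs the models and their effect on growth and lensing, Section~\ref{sec:sound} proves soundness, and Section~\ref{sec:concl} concludes. Appendix~\ref{sec:apxoff} proves the attractor property and Appendix~\ref{sec:apxall} treats the case where every solution is $\Lambda$CDM.

\section{How to Get the Friedmann Equation} \label{sec:eqs}

We take the Horndeski terms that keep gravitational waves luminal,
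\be
S=\int d^4x\sqrt{-g}\,\Bigl[\tfrac12F(\phi)R+K(\phi,X)-G_3(\phi,X)\Box\phi+{\cal L}_m\Bigr]\,, \label{eq:action}
\ee
with $F=2G_4>0$ and $X=-(\partial\phi)^2/2$. The field is scaled to have dimensions of time, so $X$ is dimensionless. By absence of a cosmological constant and potential we mean $K(\phi,0)=0$. We work in a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) spacetime with $H>0$ and $\dph>0$. Matter has density $\rho>0$ and pressure $P=w\rho$, with $w$ any continuous function of time. Subscripts are partial derivatives, a prime is $d/d\ln a$, and
\be
\epsilon\equiv-H'/H\,,\qquad \olm\equiv\hl^2/H^2\,.
\ee

Define $\Gamma(\phi,\dph)$ by $\Gamma_{\dph}=G_3$. After integration by parts the gravitational Lagrangian is $a^3\ell$, where
\be
\ell=-3FH^2+BH+C\,,\qquad
B=3(\dph\,\Gamma_{\dph}-\Gamma)-3F_\phi\dph\,,\qquad
C=K-\dph\,\Gamma_\phi\,. \label{eq:ell}
\ee
Any $B(\phi,\dph)$ and $C(\phi,\dph)$ can be realized, by solving the second relation for $\Gamma$ and the third for $K$. The freedom $\Gamma\to\Gamma-\gamma(\phi)$ adds to $\ell$ the total derivative $3H\gamma+\gamma_\phi\dph=a^{-3}d(a^3\gamma)/dt$. With $\pi\equiv\ell_H$ and $p\equiv\ell_{\dph}$, the background equations are
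\begin{align}
\rho&=\ell-H\pi-\dph\,p\,, \label{eq:fried}\\
\dot\pi+3H\pi&=3(\ell+P)\,, \label{eq:pi}\\
\dot p+3Hp&=\ell_\phi\,. \label{eq:p}
\end{align}

The property functions of \cite{belsaw} become
\be
\alm=\frac{F'}{F}\,,\qquad \alb=\frac{\dph B_{\dph}}{3HF}\,,\qquad \alk=\frac{\dph^2\ell_{\dph\dph}}{H^2F}\,.
\ee
The scalar mode is ghost free if $D>0$ and has no gradient instability if $\nn\equiv Dc_s^2>0$, where \cite{belsaw}
\begin{align}
D&=\alk+\frac32\alb^2=\frac{\dph^2\,(6F\ell_{\dph\dph}+B_{\dph}^2)}{6H^2F^2}\,, \label{eq:D}\\
\nn&=(2-\alb)\left(\frac{\alb}{2}+\alm+\epsilon\right)+\alb'-\frac{\rho+P}{H^2F}\,. \label{eq:N}
\end{align}
We call a solution sound if $F$, $D$, and $\nn$ are all strictly positive. The Hessian of $\ell$ in $(H,\dph)$ has determinant $-6H^2F^2D/\dph^2$. Thus for $D\ne0$, which we assume, $(\phi,p,\pi)$ are local coordinates on the space of states $(\phi,\dph,H)$.

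Define a \emph{$\Lambda$CDM branch} to be a smooth surface $\Sigma$ in this space on which the density \eqref{eq:fried} obeys Eq.~\eqref{eq:lcdm}, and to which the evolution is tangent for every value of $P$. The equations are linear in $P$, so tangency for two values implies it for all. Allowing arbitrary mixtures of dust and radiation is therefore as demanding as allowing any matter.

We can find all such branches, locally in field space. The pressure appears only in Eq.~\eqref{eq:pi}, so $\partial/\partial\pi$ is tangent to $\Sigma$. Since $\dph\ne0$, the surface must have the form $p=p_0(\phi)$. Choose $\gamma_\phi=-p_0$, so that $p=0$ on $\Sigma$. Equation~\eqref{eq:p} then gives $\ell_\phi=0$ there as well. Along $\Sigma$ we thus have $d\ell=\pi\,dH$, and Eq.~\eqref{eq:fried} gives
\be
d\rho=-H\,d\pi\,.
\ee
But Eq.~\eqref{eq:lcdm} says $d\rho=6M^2H\,dH$. Hence $\pi+6M^2H$ is constant on $\Sigma$, and the remaining constant in $\gamma$ sets it to zero. Finally $\ell=\rho+H\pi=-3M^2H^2-\rhol$ on $\Sigma$. Altogether, the function
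\be
\tilde\ell\equiv\ell+3M^2H^2+\rhol=3\sigma H^2+BH+C+\rhol\,,\qquad \sigma(\phi)\equiv M^2-F\,,
\ee
vanishes on $\Sigma$ together with all its first derivatives.

Because $\pi=-6M^2H$, we can describe $\Sigma$ as $\dph=v(\phi,H)$. Differentiating $\tilde\ell_H=0$ and $\tilde\ell_{\dph}=0$ along $H$ yields
\be
6\sigma+B_{\dph}v_H=0\,,\qquad B_{\dph}+\ell_{\dph\dph}v_H=0\,.
\ee
It follows that
\be
B_{\dph}^2=6\sigma\,\ell_{\dph\dph}\,,\qquad D=\frac{M^2\dph^2\,\ell_{\dph\dph}}{H^2F^2}\,,
\ee
so freedom from ghosts requires $\sigma\ge0$.

There are now two cases. If $\sigma$ vanishes on an interval of $\phi$ then $\alb=\alm=0$ there, and Eq.~\eqref{eq:N} gives $\nn=0$. This is the ghost condensate case, with zero sound speed. Where $\sigma\ne0$ we have $v_H\ne0$, so $\Sigma$ is a graph $H=h(\phi,\dph)$ with $h_{\dph}\ne0$. The function $\tilde\ell$ is quadratic in $H$ with a double root at $h$, and so
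\be
\ell=-3M^2H^2-\rhol+3\sigma(\phi)\,\bigl[H-h(\phi,\dph)\bigr]^2\,. \label{eq:square}
\ee

Conversely, take Eq.~\eqref{eq:square} with $\sigma h_{\dph}\ne0$. Both $p$ and $\ell_\phi$ are proportional to $H-h$, so Eq.~\eqref{eq:p} is linear and homogeneous in $p$. The surface $H=h$ is therefore preserved whatever the matter does, and on it Eq.~\eqref{eq:fried} is Eq.~\eqref{eq:lcdm}. We have proved the following.

\emph{Apart from the zero sound speed case, a theory \eqref{eq:action} has a $\Lambda$CDM branch if and only if, up to a total derivative, its background Lagrangian is Eq.~\eqref{eq:square} with $\sigma h_{\dph}\ne0$. The branch is $H=h$, and it is ghost free exactly when $\sigma>0$.}

Writing $\beta\equiv\sigma/F$ and $u\equiv\dph\,h_{\dph}$, on the branch
\be
\alb=-\frac{2\beta u}{H}\,,\qquad D=\frac{6\beta(1+\beta)\,u^2}{H^2}\,. \label{eq:albD}
\ee
The conformal stealth of \cite{stealth} belongs to this family, with $\tilde\ell\propto(\dph+H\phi-k\phi^2)^2$ for a constant $k$, but there $\rhol$ must be put in as a cosmological constant. We will instead let the square cancel the constant in $K$.

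\section{Deriving the Action and Its Influence on Structure} \label{sec:sols}

\subsection{Constant Planck Mass} \label{sec:const}

Consider first shift symmetric theories, with $K(X)$, $G_3(X)$, and constant $F$. Then $h$ cannot depend on $\phi$. To see this, start from $\phi$ independent $B$ and $C$ and write the perfect square condition as
\be
(B+3\gamma)^2=12\sigma\,(C+\rhol+\gamma_\phi\dph)\,. \label{eq:disc}
\ee
Its $\phi$ derivative is $(B+3\gamma)\gamma_\phi=2\sigma\dph\,\gamma_{\phi\phi}$. If $\gamma_\phi\ne0$ then $B+3\gamma=k(\phi)\dph$ for some $k$. Differentiating again gives $3\gamma_\phi=k_\phi\dph$ for a range of $\dph$, a contradiction. So $\gamma$ is constant and $h=h(X)$.

Equation~\eqref{eq:ell} now gives the general solution
\be
K=3\sigma h^2-\rhol\,,\qquad G_{3X}=-\frac{2\sigma h_X}{\sqrt{2X}}\,. \label{eq:shift}
\ee
The branch is the one with zero shift charge. Since $h_X\ne0$, some kinetic function is unavoidable. Measured against the Planck mass $F$, the scalar has energy density $\rhol-3\sigma H^2$. The second term only renormalizes Newton's constant in the Friedmann equation, as for the quadratic cuscuton \cite{cuscuton}. This is why we do not conflict with the result of \cite{tailor} that zero charge excludes a scalar equation of state of $-1$. The matter and radiation dominated examples of \cite{tailor} are cases of Eq.~\eqref{eq:shift} with $\rhol=0$.

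Requiring $K(0)=0$ fixes $h(0)^2=h_0^2\equiv\rhol/(3\sigma)$. The least we can add to the action of \cite{linder} is a linear kinetic term, and then $h=h_0\sqrt{1-2X}$ and
\be
K=-2\rhol X\,,\qquad G_3=2\sigma h_0\arcsin\sqrt{2X}\,. \label{eq:arcsin}
\ee
This $K$ can be traded for a term $\rhol\phi$ in $G_3$, leaving a theory with $G_3$ alone. Its branch covers only $H<h_0=\hl\sqrt{1+1/\beta}$, although $h_0$ can be made as large as we like.

To cover all of cosmic history take
\be
h=\hl\left[1+c\,(2X-1)^3\right]\,,\qquad \sigma=\frac{M^2}{(c-1)^2}\,,\qquad c\ge10\,, \label{eq:hpoly}
\ee
so that $\beta=1/[c(c-2)]$. The Horndeski functions are $F=M^2/(1+\beta)$ and
\begin{align}
K(X)&=\rhol\left\{\frac{\left[1+c\,(2X-1)^3\right]^2}{(c-1)^2}-1\right\}\,, \label{eq:kpoly}\\
G_3(X)&=-\frac{12cM^2\hl}{(c-1)^2}\,\sqrt{2X}\,\left(1-\frac{4X}{3}+\frac{4X^2}{5}\right)\,. \label{eq:gpoly}
\end{align}
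Here $K$ is a polynomial with no constant term. As the universe expands, $X$ falls from infinity to $1/2$ while $H$ falls from infinity to $\hl$. Nothing in the action refers to the amount or type of matter. We call this the polynomial model.

\subsection{Running Planck Mass} \label{sec:run}

Section~\ref{sec:sound} will show that shift symmetry forces $D\to0$ in the asymptotic future of any history that is sound back to the big bang. A running Planck mass avoids this. Choose $3\sigma=\rhol\psi^2$ and $h=(1-2X)/\psi$, so that
\be
\ell=-3M^2H^2+\rhol\,(y^2-1)\,,\qquad y\equiv2X-1+H\psi(\phi)\,, \label{eq:ellrun}
\ee
and take
\be
\psi=\frac{\kappa}{\hl}\tanh\vartheta\,,\qquad \vartheta\equiv\frac{3\hl\phi}{2\sqrt{1-\kappa}}\,,\qquad 0<\kappa\le\frac15\,. \label{eq:psi}
\ee
Equation~\eqref{eq:ell} is solved by $\Gamma=\frac23\rhol\psi\,(\dph^2+1)+F_\phi\dph\,(\ln\dph-1)$, and the Horndeski functions of this running model are
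\begin{align}
F&=M^2\left(1-\kappa^2\tanh^2\vartheta\right)\,, \label{eq:frun}\\
G_3&=\tfrac43\rhol\psi\,\sqrt{2X}+\tfrac12F_\phi\ln(2X)\,,\\
K&=4\rhol X(X-1)+\tfrac23\rhol\psi_\phi\sqrt{2X}\,(2X+1)+F_{\phi\phi}\,X\,[\ln(2X)-2]\,. \label{eq:krun}
\end{align}
Again $K(\phi,0)=0$. The model tends to the ghost condensate as $\kappa\to0$, and it becomes shift symmetric at large $\phi$.

The branch is $y=0$, that is,
\be
\dph^2=1-\chi\,,\qquad \chi\equiv H\psi\,. \label{eq:roll}
\ee
For $w\ge0$ the region $0\le\chi\le\kappa$ is preserved by the evolution. Indeed, define $\theta$ by $\tanh\theta=\hl/H$. Equation~\eqref{eq:lcdm} and matter conservation give
\be
\dot\theta=\tfrac32(1+w)\hl\,,\qquad \chi=\kappa\,\frac{\tanh\vartheta}{\tanh\theta}\,.
\ee
Whenever $\vartheta>\theta$ we have $\dph<\sqrt{1-\kappa}$, hence $\dot\vartheta<3\hl/2\le\dot\theta$. So $\vartheta$ can never overtake $\theta$. In the region, $\sqrt{1-\kappa}\le\dph\le1$ and the solution continues forever.

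There is also a solution in this region that reaches back to the big bang at $t=0$. Take the solutions with $\phi(t_n)=0$ for a sequence $t_n\to0$. They are uniformly Lipschitz, so a subsequence converges to a solution on all of $t>0$.

For pressureless matter this solution is explicit. With $H=\hl\coth(3\hl t/2)$, Eq.~\eqref{eq:roll} is solved by $\phi=\sqrt{1-\kappa}\;t$ and $\chi=\kappa$. Then
\be
\frac{F}{M^2}=1-\kappa^2\olm\,,\qquad
\alb=\frac{4\kappa(1-\kappa)\,\olm}{1-\kappa^2\olm}\,,\qquad
\alm=-\frac{3\kappa^2\olm(1-\olm)}{1-\kappa^2\olm}\,. \label{eq:dust}
\ee

Off the branch, Eqs.~\eqref{eq:fried} and \eqref{eq:p} read
\begin{align}
3M^2H^2&=\rho+\rhol\,(1+\Delta)\,,\qquad \Delta\equiv y\,(4-2\chi+3y)\,, \label{eq:delta}\\
\bigl(\ln|a^3\dph\,y|\bigr)'&=\frac{\psi_\phi}{2\dph}\,. \label{eq:decay}
\end{align}
Appendix~\ref{sec:apxoff} proves from these that the branch is an attractor. For $0\le w\le1$, and any initial state with $0\le\chi_i\le1.1\kappa$ and $|y_i|\le1/100$, the solution exists for all later times and
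\be
|\Delta|\le6\,|y_i|\,(a/a_i)^{-11/4}\,. \label{eq:attract}
\ee

\subsection{Growth and Lensing} \label{sec:impact}

In the small scale, quasistatic limit the gravitational strengths for matter and light are \cite{pogosian}
\be
\gm=\frac{M^2}{F}\left[1+\frac{(\alb+2\alm)^2}{2\nn}\right]\,,\qquad
\gl=\frac{M^2}{F}\left[1+\frac{(\alb+\alm)(\alb+2\alm)}{2\nn}\right]\,,
\ee
in units of the constant $1/(8\pi M^2)$ that appears in the Friedmann equation.

The classification gives a prediction for the whole class. Soundness requires $\sigma\ge0$ and $\nn>0$, and forbids $\sigma$ from vanishing on an interval. Therefore
\be
\gm\ge1+\beta>1
\ee
except possibly at instants where $\sigma=0$. The density contrast obeys $(a^2H\delta')'=\frac32a^2H\,\Omega_m\gm\,\delta$, with the same $H(a)$ and $\Omega_m(a)$ as in $\Lambda$CDM. Integrating twice gives an integral equation whose kernel is positive and increases with $\gm$. So for the same positive initial $\delta$ and $\delta'$, both $\delta$ and $f\sigma_8\propto\delta'$ exceed their $\Lambda$CDM values at all later times. Weakened growth, like that of the linear potential models in \cite{linder}, cannot occur on a sound $\Lambda$CDM branch.

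The polynomial model has $\gm=\gl$, and its modification of gravity persists to early times, where $\alb\to-12\beta$. The running model instead restores general relativity in the past, since $\alb$, $\alm$, and $\sigma$ are all of order $\olm$ and $\nn/\olm$ is bounded below. For the solution \eqref{eq:dust}, Eq.~\eqref{eq:S} below gives, to first order in $\kappa$,
\be
\gm\approx\gl\approx1+\frac{4\kappa\,\olm}{5-3\olm}\,,\qquad c_s^2\approx\frac{\kappa\,(5-3\olm)}{12}\,.
\ee
For $\olm=0.7$ gravity is strengthened by a fraction close to $\kappa$.

\section{Soundness} \label{sec:sound}

All three models have $F>0$, and they are ghost free on their branches by Section~\ref{sec:eqs}. It remains to show $\nn>0$. We assume $0\le w\le1$, which covers any mixture of cold matter, radiation, and massive neutrinos. Then $\epsilon=\frac32(1+w)(1-\olm)$ lies in $(0,3]$.

Set $s\equiv\sigma/M^2$ and $b\equiv(1-s)\alb$. On any branch $\rho+P=2\epsilon M^2H^2$ and $\alm=-s'/(1-s)$, so Eq.~\eqref{eq:N} becomes
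\be
(1-s)\,\nn=b'+(1-\epsilon)\,b-2s'-2\epsilon s+\frac{b\,(4s'-b)}{2(1-s)}\,. \label{eq:master}
\ee

For a constant Planck mass, Eqs.~\eqref{eq:albD} and \eqref{eq:master} give
\be
\nn=\frac{2\beta}{H}\left(H'-u'-u-\frac{\beta u^2}{H}\right)\,. \label{eq:Nshift}
\ee
The model \eqref{eq:arcsin} has $u=H-h_0^2/H$. Hence $\alb=2[(1+\beta)\olm-\beta]$ lies between 0 and 2, and
\be
\nn=2\epsilon(1+\beta)\,\olm+\alb\,(1-\alb/2)>0\,.
\ee
It is sound on its entire branch, $\hl<H<h_0$.

For the polynomial model let $\xi=2X-1>0$. Then $H=\hl(1+c\xi^3)$ and $u=6c\hl\xi^2(1+\xi)$. The Friedmann equation gives $\xi'=-e\,\xi/3$, where
\be
e=\tfrac32(1+w)\left(1+\hl/H\right)\ge\tfrac32\left(1+\hl/H\right)\,.
\ee
Substituting in Eq.~\eqref{eq:Nshift}, and using $\beta c=1/(c-2)$,
\begin{align}
\nn&=\frac{2\xi^2}{c-2}\,\frac{\hl}{H}\left[e\,(4+5\xi)-6(1+\xi)-\frac{36\,\xi^2(1+\xi)^2}{c-2}\,\frac{\hl}{H}\right]\notag\\
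&\ge\frac{2\xi^2\olm}{c-2}\left[6+9\xi+\frac{3c}{2}\,\xi^4-\frac{36\,\xi^2(1+\xi)^2}{c-2}\right]\,.
\end{align}
The arithmetic-geometric mean inequality gives $3\xi^2\le2\xi+\xi^4$ and $3\xi^3\le\xi+2\xi^4$, so $3\xi^2(1+\xi)^2\le4\xi+8\xi^4$. For $c\ge10$ we conclude that
\be
\nn\ge\frac{2\xi^2\olm}{c-2}\,\left(6+3\xi+3\xi^4\right)>0\,.
\ee
\emph{The shift symmetric model \eqref{eq:kpoly}--\eqref{eq:gpoly} is therefore sound for all $0<a<\infty$.}

Its de Sitter limit is degenerate, however. As $\xi\to0$ we have $D\propto\xi^4$, and $c_s^2$ grows without bound. The vanishing of $D$ cannot be cured by another choice of $h(X)$. By Eq.~\eqref{eq:Nshift}, $\nn\ge0$ implies $(au)'\le-\epsilon aH$. For $w\ge0$ the integral of $\epsilon aH$ over $\ln a$ diverges as $a\to0$, so $u>0$ at early times. Since $D>0$ forbids $u=0$, the product $au$ stays positive and decreases. Every shift symmetric branch that is sound back to the big bang thus has $\alb<0$, with $\alb={\cal O}(a^{-1})$ and $D={\cal O}(a^{-2})$ in the future.

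The running model escapes this. On its branch
\be
s=\chi^2\olm\,,\qquad b=4\chi(1-\chi)\,\olm\,,\qquad D=\frac{24\,\olm(1-\chi)^2}{(1-s)^2}\,.
\ee
Writing $g\equiv\dot\psi$, we have $\chi'=g-\epsilon\chi$ and $\olm'=2\epsilon\olm$. These give $s'=2\chi g\olm$ and $b'=4\olm[(1-2\chi)g+\epsilon\chi]$. Equation~\eqref{eq:master} then collapses to $(1-s)\nn=\olm\sss$, with
\be
\sss=4g\left[1-3\chi+\frac{4\chi^2(1-\chi)\olm}{1-s}\right]+2\epsilon\chi^2+4\chi(1-\chi)\left[1-\frac{2\chi(1-\chi)\olm}{1-s}\right]\,. \label{eq:S}
\ee

Consider any solution in the invariant region $0\le\chi\le\kappa\le1/5$. Because $(1-\chi)\olm/(1-s)\le1/(1+\chi)$, the first square bracket lies in $[2/5,1]$ and the second in $[2/3,1]$. With $T=\tanh\vartheta\in[0,1)$ we also have
\be
\chi\ge\kappa T\,,\qquad \tfrac32\kappa\,(1-T^2)\le g\le\frac{3\kappa}{2\sqrt{1-\kappa}}<1.7\kappa\,.
\ee
Hence $g+\chi\ge\kappa(1+T-T^2)\ge\kappa$, and
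\be
\tfrac85\kappa\le\tfrac85(g+\chi)\le\sss\le6.8\kappa+6\kappa^2+4\kappa\le12\kappa\,.
\ee
The sound speed is given by $c_s^2=(1-s)\sss/[24(1-\chi)^2]$, and $(1-\chi)^2\le1-s\le1$. We arrive at
\be
F\ge(1-\kappa^2)M^2\,,\qquad D\ge15\,\olm\,,\qquad \frac{\kappa}{15}\le c_s^2\le\kappa\,. \label{eq:bounds}
\ee
\emph{The running model \eqref{eq:frun}--\eqref{eq:krun} is therefore sound and subluminal from the big bang to the infinite future, with bounds that do not depend on the matter content.} Its de Sitter limit is regular, with $\alb\to4\kappa/(1+\kappa)$, $D\to24/(1+\kappa)^2$, and $c_s^2\to\kappa(1-\kappa)/6$. Appendix~\ref{sec:apxoff} shows that solutions starting close enough to the branch are also sound and subluminal at all later times.

\section{Conclusions} \label{sec:concl}

Horndessence can be made sound, and it can deliver more than one expansion history. We have found every luminal Horndeski theory with a branch on which the $\Lambda$CDM Friedmann equation holds for arbitrary matter. Within this family the polynomial model keeps shift symmetry, has no cosmological constant or potential, and is sound at all times. The running model adds a regular de Sitter limit, a subluminal sound speed bounded away from zero, and a proof that $\Lambda$CDM is an attractor. Each has one parameter more than $\Lambda$CDM.

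The functional complexity found in \cite{linder} is thus not forced by the $\Lambda$CDM expansion. Once a kinetic function is allowed, and the Planck mass in the Friedmann equation may differ from the one in the action, a polynomial $K(X)$ will do. Soundness then fixes the sign of that difference, and with it the sign of the effect on growth.

Two limits on further improvement also emerged. Shift symmetry is incompatible with a nondegenerate de Sitter limit if the branch is sound back to the big bang. Asking that all solutions be $\Lambda$CDM leaves a single theory, which has no sound history from the big bang (Appendix~\ref{sec:apxall}).

Our results concern flat FLRW backgrounds and the linear ghost and gradient conditions. The scale $\rhol$ is set by couplings in the action, and vacuum energy in the matter sector gravitates as usual, so the original cosmological constant problem is untouched. We have not studied screening, radiative corrections to the perfect square, or instabilities induced by gravitational waves \cite{creminelli}, and we have not fit to data.

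\appendix

\section{Evolution Away from the Branch} \label{sec:apxoff}

We prove Eq.~\eqref{eq:attract} for the running model. Define $\bar H$ by $3M^2\bar H^2=\rho+\rhol$, and now let $\tanh\theta=\hl/\bar H$. Matter conservation gives $\dot\theta=\frac32(1+w)\hl H/\bar H$.

Consider the time interval, starting from the initial state, on which $|y|\le1/50$ and $0\le\chi\le1/3$. There $\dph^2=1+y-\chi$ and Eq.~\eqref{eq:delta} give
\be
0.80\le\dph\le1.01\,,\qquad |\Delta|\le4.06\,|y|\,,\qquad 0.958\le H/\bar H\le1.041\,.
\ee
It follows that $\dot\vartheta/\dot\theta\le1.01/(0.958\sqrt{0.8})<5/4$. The ratio $\tanh\vartheta/\tanh\theta=\chi\bar H/(\kappa H)$ starts below $1.1/0.958<5/4$. It cannot reach $5/4$, since at that moment $\vartheta>\theta$ and
\be
\frac{d}{dt}\left(\tanh\vartheta-\tfrac54\tanh\theta\right)=\dot\vartheta\,{\rm sech}^2\vartheta-\tfrac54\,\dot\theta\,{\rm sech}^2\theta<0\,.
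\ee
Therefore $\chi\le1.31\kappa<0.27$. Also $\chi\ge0$, because $\phi$ increases.

Next, $\psi_\phi/(2\dph)\le1.7\kappa/1.6<1/4$. Integrating Eq.~\eqref{eq:decay},
\be
|y|\le1.27\,|y_i|\,(a/a_i)^{-11/4}<1/50\,.
\ee
So the solution never leaves the assumed region. Within it $H$ and $\dph$ are bounded above and below, $F\ge(1-\kappa^2)M^2$, and $\ell_{\dph\dph}=4\rhol(2\dph^2+y)$ is bounded away from zero. The equations therefore stay regular and the solution exists for all time. This proves Eq.~\eqref{eq:attract}, and also that $D>0$.

For gradient stability, Eqs.~\eqref{eq:delta} and \eqref{eq:decay} give
\be
y'=y\left[-3+\frac{\psi_\phi}{2\dph}-\frac{y'-\chi'}{2\dph^2}\right]\,,\qquad
2\epsilon=\frac{\rho+P}{M^2H^2}-\olm\Delta'\,.
\ee
With $\chi'=g-\epsilon\chi$ this is a linear system for $y'$ and $\epsilon$, with bounded coefficients and determinant $2+{\cal O}(y)$. Hence $y'$ and $\Delta'$ are ${\cal O}(y)$, uniformly in time and in $w$. Up to ${\cal O}(y)$ we again have $0\le\epsilon\le3$ and $\olm\le1$.

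Off the branch, Eq.~\eqref{eq:master} gains the term $-\olm\Delta'$, while $b=4\chi(1-\chi+y)\olm$ and $s=\chi^2\olm$. Thus
\be
\frac{(1-s)\nn}{\olm}=\sss+{\cal O}(y)\,,\qquad \frac{D}{\olm}=\frac{24(1-\chi)^2}{(1-s)^2}+{\cal O}(y)\,.
\ee
Repeat the estimates of Section~\ref{sec:sound} using $0.958\kappa T\le\chi\le1.31\kappa$ and $1.2\kappa(1-T^2)\le g\le1.7\kappa$. The first bracket in Eq.~\eqref{eq:S} is now at least $0.19$, and the last term is at least $1.6\chi$. Up to ${\cal O}(y)$ this gives $0.9\kappa\le\sss\le15\kappa$, and so $0.03\kappa\le c_s^2\le1/4$. Consequently, for $|y_i|$ below a positive threshold that depends only on $\kappa$, we have $0<c_s^2<1$ at all later times.

\section{$\Lambda$CDM for Every Solution} \label{sec:apxall}

Suppose that ghost free $\Lambda$CDM branches with the same $M$, labeled smoothly by $\rhol$, fill an open set of states. Every solution in that set then obeys Eq.~\eqref{eq:lcdm}, with $\rhol$ an integration constant. Each branch has its own total derivative, $\gamma(\phi,\rhol)$.

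The case $\sigma\equiv0$ is excluded. It would give $B_{\dph}=0$ and $B+3\gamma=0$, making $\gamma$ the same on all branches. Then $C_{\dph}+\gamma_\phi=0$ on an open set, and $D=0$.

So take $\sigma>0$, and differentiate Eq.~\eqref{eq:disc} with respect to $\rhol$. With $\tau\equiv\partial\gamma/\partial\rhol$,
\be
(B+3\gamma)\,\tau=2\sigma\,(1+\tau_\phi\dph)\,.
\ee
This holds for a range of $\dph$, so $\tau\ne0$ and $B$ is linear in $\dph$. Its slope $2\sigma\tau_\phi/\tau$ and its intercept $2\sigma/\tau-3\gamma$ cannot depend on $\rhol$. The first condition gives $\tau=\tau_1(\phi)\tau_2(\rhol)$. The second gives $2\sigma\,\partial\tau/\partial\rhol=-3\tau^3$, whence $\sigma\propto\tau_1^2$.

In terms of $A\equiv\sqrt{3\sigma}$, the square in Eq.~\eqref{eq:square} is then $(AH+\dot A/3-q)^2$, where $q=-A/(3\tau)$ is constant on each branch. The term linear in $q$ is a total derivative. Up to field redefinitions the theory is therefore
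\be
\ell=-3M^2H^2+\left(AH+\dot A/3\right)^2-V_0\,, \label{eq:three}
\ee
with $V_0$ constant. Conversely, the scalar equation of this theory says that $AH+\dot A/3=q$ is constant, and then Eq.~\eqref{eq:lcdm} holds with $\rhol=V_0+q^2$. On FLRW this is the action of a three-form gauge field, which is well known to turn $\Lambda$ into an integration constant \cite{duff,ht}. Here it arises within Horndeski gravity.

For stability, note that $s=A^2/(3M^2)$ and $b=s'/3$. The quantity $r\equiv A'/A=3q/(HA)-3$ obeys $r'=(r+3)(\epsilon-r)$, and Eq.~\eqref{eq:master} becomes
\be
(1-s)\,\nn=\frac{2sr}{3}\left[r-8+\frac{11}{3}\,\frac{rs}{1-s}\right]\,.
\ee
If the solution extends to the big bang with $F>0$ then $A$ is bounded, which forces $A=3q\,a^{-3}\int_0^ta^3dt$. Thus $s\to0$ as $t\to0$, and
\be
r+3=\frac{a^3}{H\int_0^ta^3\,dt}\,.
\ee
For $0\le w\le1$ we have $0<\epsilon\le3$, so the integral lies between $a^3/(6H)$ and $a^3/(3H)$, giving $0<r\le3$. Hence $\nn<0$ whenever $s<5/16$, and in particular throughout the early universe.

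\end{document}
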